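\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dens}{\underline{d}}
\renewcommand{\phi}{\varphi}

\title[The forced density of Dickson tuples]{The density of Dickson $m$-tuples forced by the Zhang--Maynard--Tao theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\delta(m,k)$ be the proportion of integer $m$-tuples that must be Dickson tuples if all one knows is that every admissible $k$-tuple contains one. Granville, Kane, Koukoulopoulos and Lemke Oliver found $\delta(m,k)$ up to a factor $(\log 2m)^{O(m)}$. We find it up to a factor $e^{o(m)}$, uniformly in $k\ge m$. For fixed $m$ we prove the lower bound in an asymptotic formula conjectured by Li and Ma, and the upper bound up to a factor $O(m\log m)$.
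\end{abstract}

\maketitle

\section{Introduction and statement of results}

For which integers $h_1,\dots,h_m$ are $n+h_1,\dots,n+h_m$ all prime for infinitely many $n$? Tuples with this property are called \emph{Dickson $m$-tuples}, and the twin prime problem asks whether $(0,2)$ is one. A Dickson tuple must be \emph{admissible}, meaning that it misses a residue class modulo every prime. The prime tuples conjecture predicts that nothing more is needed. Zhang \cite{Zh} for $m=2$, and Maynard \cite{Ma} and Tao for all $m$, showed that there is an integer $k_m$ such that every admissible set of $k_m$ integers contains a Dickson $m$-tuple. By \cite{Po} one can take $k_m\ll e^{3.82m}$.

Granville, Kane, Koukoulopoulos and Lemke Oliver \cite{GKKL} asked how many Dickson tuples this statement forces. Say that $A\subset\Z^m$ \emph{hits} a set $K\subset\Z$ if $A$ contains an $m$-tuple of distinct elements of $K$. Call $A$ \emph{invariant} if it is preserved by permutations of the coordinates and by the translations $\h\mapsto\h+(n,\dots,n)$. An invariant set that hits every admissible $k$-set is \emph{$(m,k)$-plausible}. Put
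\[
\dens(A)=\liminf_{N\to\infty}\frac{|A\cap[-N,N]^m|}{(2N)^m},\qquad
\delta(m,k)=\inf\{\dens(A):A\text{ is $(m,k)$-plausible}\}.
\]
The Dickson $m$-tuples form an $(m,k_m)$-plausible set, so their lower density is at least $\delta(m,k_m)$. The main theorem of \cite{GKKL} states that
\begin{equation}\label{old}
\delta(m,k)=\frac{(\log 2m)^{O(m)}}{\big(\frac km\log\log\frac{3k}m\big)^{m-1}}.
\end{equation}
Li and Ma \cite{LM} recently settled the case $m=2$, proving that $1/\delta(2,k)$ is the largest $q$ with $\phi(q)<k$. We know of no improvement to \eqref{old} for $m\ge3$. Our first result replaces its undetermined factor by $e^{o(m)}$ throughout the range.

\begin{theorem}\label{main}
Uniformly for $k\ge m\ge2$,
\[
\delta(m,k)=\frac{\exp\big(O\big(\frac{m\log\log 3m}{\log m}\big)\big)}{\binom{k-1}{m-1}\big(e^\gamma\log(m+\log k)\big)^{m-1}}.
\]
\end{theorem}

The binomial coefficient comes from Tur\'an's hypergraph problem. Let $T(n,k,m)$ be the least size of a family of $m$-subsets of an $n$-set such that every $k$-subset contains a member of the family, and let $t(k,m)=\lim_{n\to\infty}T(n,k,m)/\binom nm$. De Caen \cite{dC} proved that
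\begin{equation}\label{decaen}
t(k,m)\ge\binom{k-1}{m-1}^{-1}.
\end{equation}
We deduce Theorem \ref{main} from \eqref{decaen} and a finer estimate. Write
\begin{equation}\label{params}
w=\log(m+\log k),\quad r=w\log k,\quad
\Lambda=\log\Big(2+\frac rm+\frac mr\Big),\quad Y=2+\frac{r+m/e}{\Lambda}.
\end{equation}

\begin{theorem}\label{precise}
Let $\eps=(\log2\Lambda)/\Lambda$. There is an absolute constant $C$ such that, for all $k\ge m\ge2$,
\[
t(k,m)\,e^{-Cm\eps/w}\ \le\ (e^\gamma\log Y)^{m-1}\,\delta(m,k)\ \le\ \frac{Cm\log m}{\binom{k-1}{m-1}}\,e^{Cm\eps/w}.
\]
\end{theorem}

The exponential factors amount to changing $\log Y$ by $O(\eps)$. As $k\to\infty$, this change is $o(1)$ outside the window $\log k\asymp m/\log m$. If $m\le(\log\log k)^2/\log\log\log k$, the two bounds differ by a factor of only $O(m\log m)$.

For fixed $m$, Li and Ma \cite{LM} conjectured that
\begin{equation}\label{conj}
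\delta(m,k)\sim\frac{t(k,m)}{(e^\gamma\log\log k)^{m-1}}\qquad(k\to\infty).
\end{equation}
We prove the lower bound in \eqref{conj}, and show that the upper bound would follow from a statement that does not involve primes. Let $\tau(k,m)$ be the infimum of $\dens(A)$ over the invariant sets $A$ that hit \emph{every} set of $k$ integers. Clearly $\tau(k,m)\ge t(k,m)$.

\begin{theorem}\label{fixed}
There is an absolute constant $C$ such that, for each fixed $m\ge2$ and as $k\to\infty$,
\[
(1+o(1))\,t(k,m)\le(e^\gamma\log\log k)^{m-1}\delta(m,k)\le(1+o(1))\min\{\tau(k,m),\ Cm(\log m)\,t(k,m)\}.
\]
\end{theorem}

We do not prove the whole of \eqref{conj} for any $m\ge3$. In Section \ref{sec:trans} we show that it does hold for every $m$ if translation invariance is omitted from the definition of $\delta(m,k)$. In Section \ref{sec:adm} we use Theorem \ref{precise} to sharpen the count of admissible tuples in \cite{GKKL}, and we work out the case $k=e^{cm}$ that arises for the primes.

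Our lower bound compares \eqref{decaen} with a high moment of the singular series. Moment estimates are used for the same purpose in \cite[Lemma 3.3]{GKKL} and, together with H\"older's inequality, in \cite[Lemma 2.3]{LM}. To get a sharp uniform estimate we use a symmetry found by Kowalski \cite{Ko}. The upper bound in \cite{GKKL} confines a tuple to one residue class modulo each small prime. We confine it to a random \emph{set} of classes instead, and then keep a sparse random selection of the resulting tuples. The selection step is a translation-invariant adaptation of the probabilistic construction of Tur\'an systems by Frankl and R\"odl \cite{FR} and Sidorenko \cite{Si}; see also \cite{LP}.

All implied constants are absolute. We write $\nu_p(\h)$ for the number of classes modulo $p$ occupied by $\h$. We use the prime number theorem freely, including the estimates
\begin{equation}\label{pnt}
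\sum_{p\le y}\log p=y\,e^{O(1/\log^2y)},\qquad
\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}=(e^\gamma\log y)\,e^{O(1/\log^2y)}\qquad(y\ge2).
\end{equation}

\section{The density for fixed $m$}

We first insert an arbitrary hitting set into the pigeonhole construction of \cite[Lemma 3.1]{GKKL}.

\begin{lemma}\label{dilate}
Let $k$ be sufficiently large and $2\le m\le\ell\le\log k$. Suppose that $B\subset\Z^m$ is permutation-invariant and hits every $\ell$-set. Then there is a permutation-invariant set $A$ that hits every admissible $k$-set and satisfies
\[
\dens(A)\le\frac{(\ell-1)^{m-1}\,\dens(B)}{(e^\gamma k\log\log k)^{m-1}}\,e^{O(m/(\log\log k)^2)}.
\]
If $B$ is invariant, then so is $A$.
\end{lemma}

\begin{proof}
Put $v=\log\log k$, $y=(1-1/v)\log k$ and $Q=\prod_{p\le y}p$. By \eqref{pnt} we have $Q\le k^{1-1/(2v)}$, so the integer $j=\lfloor(k-1)/((\ell-1)\phi(Q))\rfloor$ exceeds $v^2$. Let $q=jQ$. Then $\phi(q)\le j\phi(Q)$, and \eqref{pnt} gives
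\[
(\ell-1)\phi(q)<k,\qquad q=\frac{e^\gamma kv}{\ell-1}\,e^{O(1/v^2)}.
\]
Take
\[
A=\{(a+qb_1,\dots,a+qb_m):0\le a<q,\ (b_1,\dots,b_m)\in B\}.
\]
This set inherits the stated invariance properties from $B$. It has at most $q|B\cap[-N,N]^m|$ elements in $[-qN,qN]^m$, so $\dens(A)\le\dens(B)/q^{m-1}$. An admissible $k$-set occupies at most $\phi(q)$ classes modulo $q$. It therefore has $\ell$ elements in one class, and $A$ hits these.
\end{proof}

The next lemma supplies a good choice of $B$.

\begin{lemma}\label{turan}
For $k\ge m\ge4$ we have $\tau(k,m)\ll m(\log k)\big/\binom{k-1}{m-1}$.
\end{lemma}

For $\ell=m^2$ we have $(\ell-1)^{m-1}\le2(m-1)!\binom{\ell-1}{m-1}$, so Lemma \ref{turan} gives
\begin{equation}\label{square}
(m^2-1)^{m-1}\,\tau(m^2,m)\ll m!\log m.
\end{equation}
This also holds, trivially, for $m=2,3$. We postpone the proof of the lemma and apply it first.

\begin{proof}[Proof of the upper bound in Theorem \ref{fixed}]
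Let $\tau_m=\inf_{\ell\ge m}(\ell-1)^{m-1}\tau(\ell,m)$, which is positive by \eqref{decaen}. Applying Lemma \ref{dilate} for each fixed $\ell$ gives
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\ (e^\gamma k\log\log k)^{m-1}\delta(m,k)\le\tau_m.
\end{equation}
By definition $\tau_m\le k^{m-1}\tau(k,m)$. By \eqref{square} and \eqref{decaen}, we also have $\tau_m\ll m!\log m\le m(\log m)k^{m-1}t(k,m)$.
\end{proof}

For Lemma \ref{turan}, and again in Section \ref{sec:proof}, we need a standard random covering argument. Two $m$-tuples have the same \emph{shape modulo $M$} if one is congruent modulo $M$ to a permuted translate of the other. In particular, every set of $m$ integers has a well-defined shape.

\begin{lemma}\label{cover}
Let $M\ge2$ and let $\mathcal K$ be a family of $k$-sets of integers. Let $g:\Z^m\to[0,\infty)$ depend only on the shape modulo $M$, and let $\bar g$ be its mean over $(\Z/M\Z)^m$. Suppose that, for each $K\in\mathcal K$, the sum of $g$ over the distinct shapes of the $m$-subsets of $K$ is at least $1$. Then some invariant set of density $O(\bar g\,k\log M)$ hits every $K\in\mathcal K$.
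\end{lemma}

\begin{proof}
Put $\theta=\log(3M^k)$. Select each shape independently with probability $\min\{1,\theta g\}$, and let $A$ consist of all tuples whose shape is selected. Since $1-\min\{1,u\}\le e^{-u}$, the probability that $A$ fails to hit a given $K\in\mathcal K$ is at most $e^{-\theta}$. This event depends only on the reduction of $K$ modulo $M$ as a multiset, and there are at most $M^k$ reductions. So $A$ hits every $K\in\mathcal K$ with probability at least $2/3$. By Markov's inequality, its density is at most $2\theta\bar g$ with probability at least $1/2$. Some choice of $A$ has both properties.
\end{proof}

Let $P$ be an odd prime. A tuple or set of integers $h_i$ is \emph{Sidon modulo $P$} if the differences $h_i-h_j$ with $i\ne j$ are pairwise incongruent modulo $P$. Let $\chi_P$ be the indicator function of the $m$-tuples that are not Sidon modulo $P$. We use three simple facts.
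\begin{itemize}
\item The mean of $\chi_P$ is at most $m^4/P$, since each coincidence of differences is a nontrivial linear congruence.
\item A non-Sidon set of at least four integers has a non-Sidon subset of size four.
\item The $m$-subsets of a Sidon set have distinct shapes modulo $P$, since a shape determines the differences and each difference determines its pair.
\end{itemize}
Also, if $p$ is prime, $z\ge1$ and $\h$ is uniform on $(\Z/p\Z)^a$, then
\begin{equation}\label{collide}
\E\,z^{a-\nu_p(\h)}\le\Big(1+\frac ap(z-1)\Big)^{a-1}.
\end{equation}
Indeed, $a-\nu_p(\h)$ counts the entries that repeat an earlier entry. Each entry after the first does so with conditional probability at most $a/p$.

\begin{proof}[Proof of Lemma \ref{turan}]
Choose a prime $P\in[k^9,2k^9]$ and set
\[
g(\h)=\binom km^{-1}\Big(k^{3(m-\nu_P(\h))}+k^5\chi_P(\h)\Big).
\]
By \eqref{collide}, we have $\bar g\le(e+1)/\binom km$. Since $k/\binom km=m/\binom{k-1}{m-1}$, it suffices to check the hypothesis of Lemma \ref{cover}, with $M=P$, for every $k$-set $K$.

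Let $\Sigma$ be the sum of $g$ over the distinct shapes of the $m$-subsets of $K$. Consider the reductions of these subsets modulo $P$, as multisets. At most $k$ different reductions have a given shape, because a translation is determined by the image of one element. Note also that $\binom{k-i}{m-i}\ge k^{-i}\binom km$ for $0\le i\le m$. Suppose that $K$ occupies $k-j$ classes modulo $P$.

First let $j=0$. If $K$ is Sidon, then it contains $\binom km$ shapes and $\Sigma\ge1$. Otherwise, fix a non-Sidon subset of size four. The $m$-subsets containing it have at least $k^{-5}\binom km$ shapes, all with $\chi_P=1$. Again $\Sigma\ge1$.

Now let $j\ge1$, and let $K_0\subset K$ contain one representative of each occupied class. If $2j\le m$, choose a $2j$-set $K_1\subset K$ containing the $j$ elements of $K\setminus K_0$ and their representatives. The $m$-subsets containing $K_1$ have distinct reductions, and each occupies $m-j$ classes. Hence $\Sigma\ge k^{-2j-1}k^{3j}\ge1$. If $2j>m$, choose a single $m$-subset containing $\lfloor m/2\rfloor$ elements of $K\setminus K_0$ and their representatives. It has $m-\nu_P\ge\lfloor m/2\rfloor\ge m/3$, so $\Sigma\ge k^m/\binom km\ge1$.
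\end{proof}

\begin{remark}
The construction in \cite{GKKL} bounds the left side of \eqref{limsup} by $(m-1)^{m-1}$. This is sharp for $m=2$, but by \eqref{square} it is exponentially too large as $m\to\infty$. In fact it is not sharp for any $m\ge4$, as an invariant form of a construction of Giraud \cite{Gi} shows.

Let $M$ be large and even, and let $\psi:\Z/M\Z\to\{\pm1\}$ be a uniformly random even function. Let $B$ consist of the quadruples whose entries all have the same parity, together with those having entries $x,x'$ of one parity and $y,y'$ of the other such that
\[
\psi(x-y)\psi(x-y')=\psi(x'-y)\psi(x'-y').
\]
Then $B$ is invariant, it hits every $5$-set by the pigeonhole principle, and its expected density is $\frac2{16}+\frac12\cdot\frac6{16}+O(1/M)$. Since $B$ is periodic, the $m$-tuples whose four smallest entries form a member of $B$ have the same density as $B$. They hit every $(m+1)$-set: delete a suitable one of its five smallest elements. Thus $\tau(m+1,m)\le5/16$, and $\tau_m\le\frac5{16}m^{m-1}<0.85\,(m-1)^{m-1}$.
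\end{remark}

\section{Proof of Theorem \ref{precise}}\label{sec:proof}

We have $0<\delta(m,k)\le1$ by \eqref{old}. After enlarging $C$, we may therefore assume that $k$, and hence $w$, is large. From \eqref{params},
\begin{equation}\label{sizes}
\tfrac12e^w\le\max\{m,r\}\le we^w,\qquad 1<\Lambda\ll w,\qquad
\frac{\log w}w\ll\eps\ll1,\qquad \log Y=w+O(\log w).
\end{equation}
Since $\min\{r/m,m/r\}\ll e^{-\Lambda}\ll\eps$, we also have
\begin{equation}\label{Ycases}
Y=\frac r\Lambda\,e^{O(\eps)}\quad\text{if }r\ge m,\qquad\qquad
Y=\frac m\Lambda\,e^{-1+O(\eps)}\quad\text{if }r<m.
\end{equation}
If $c\in\{0,1\}$ and $y=Ye^{c+O(\eps)}$, then \eqref{sizes} gives
\begin{equation}\label{shift}
\log y=(\log Y)\exp\Big(\frac cw+O\Big(\frac\eps w\Big)\Big).
\end{equation}
Finally, any $\lambda\ge\log2$ with $\lambda=\Lambda+O(\log2\Lambda)$ satisfies $\lambda=\Lambda e^{O(\eps)}$.

We treat the upper bound first. Unless $k$ is very large in terms of $m$, it comes from the following construction.

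\begin{lemma}\label{boxes}
Let $k\ge m\ge4$, $y\ge2$ and $0<\sigma<1$. Suppose that either $\sigma^{\pi(y)}k\ge m^2$ or $\sigma=1-1/y$. Then
\[
\delta(m,k)\ll\frac{m^2(y+\log k)}{\binom{k-1}{m-1}}\,(1-\sigma)^{-\pi(y)}\prod_{p\le y}\Big(1-\frac1p\Big)^{m-1}.
\]
\end{lemma}

\begin{proof}
All products in this proof are over $p\le y$. Put $u_p=\lceil\sigma(p-1)\rceil$ and
\[
Q=\prod p,\qquad \alpha=\prod\Big(1-\frac{u_p}p\Big),\qquad \beta=\prod\frac{u_p}{p-1}.
\]
The hypothesis implies that either $\beta k\ge m^2$ or $\beta=1$. Since $p-u_p\ge(1-\sigma)(p-1)$, we have
\begin{equation}\label{alpha}
\alpha\ge(1-\sigma)^{\pi(y)}\prod(1-1/p).
\end{equation}
Independently for each $p\le y$, choose a uniformly random set $S_p$ of $u_p$ classes modulo $p$. Let $S$ be the set of integers whose class modulo $p$ lies in $S_p$ for every $p\le y$. Let $f(\h)$ be the probability that all entries of $\h$ lie in $S$. Then $f$ depends only on the shape modulo $Q$, and its mean is
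\[
\prod(u_p/p)^m=\beta^m\prod(1-1/p)^m.
\]

Let $K$ be an admissible $k$-set, and for each $p\le y$ choose a class $c_p$ that it misses. The event that $c_p\notin S_p$ for all $p\le y$ has probability $\alpha$. Conditional on this event, each element of $K$ lies in $S$ with probability exactly $\beta$. The function equal to $\binom xm$ for $x\ge m-1$ and to $0$ for $x\le m-1$ is convex. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\sum_{H\subset K,\ |H|=m}f(H)=\E\binom{|K\cap S|}m\ge\alpha\binom{\beta k}m\ge\frac{\alpha\beta^m}2\binom km=:F.
\end{equation}

Choose a prime $P$ between $(kQ)^{2m}$ and $2(kQ)^{2m}$, and put $M=PQ$ and $g=f/F+\chi_P$. If $K$ is not Sidon modulo $P$, then $g\ge1$ on one of its $m$-subsets. If it is Sidon, then its $m$-subsets have distinct shapes modulo $M$, and by \eqref{jensen} the sum of $g$ over them is at least $1$. Thus Lemma \ref{cover} applies to the family of admissible $k$-sets. Since $m^4/P\le(kQ)^{-m}$, we have
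\[
\bar g\le\frac3{\alpha\binom km}\prod(1-1/p)^m.
\]
As $\log M\ll m(y+\log k)$, the result follows from \eqref{alpha}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{precise}]
Suppose first that $m<w^3$. Then $\log k=e^w-m\sim e^w$, so $r\ge m$, $\Lambda=w+O(\log w)$ and $Y=e^{O(\eps)}\log k$. Lemma \ref{dilate} with $\ell=m^2$, together with \eqref{square} and \eqref{shift}, gives
\[
\delta(m,k)\ll\frac{m!\log m}{(e^\gamma k\log Y)^{m-1}}\,e^{O(m\eps/w)}.
\]
This suffices, because $\binom{k-1}{m-1}\le k^{m-1}/(m-1)!$.

Now suppose that $m\ge w^3$. We apply Lemma \ref{boxes} with $y\asymp Y$. The factor $m^2(y+\log k)$ is then $e^{O(w)}$, which is acceptable since $w\le m/w^2\ll m\eps/w$. By \eqref{pnt} and \eqref{shift}, it is enough to find $c\in\{0,1\}$ and parameters allowed in Lemma \ref{boxes} such that
\begin{equation}\label{goal}
y=Ye^{c+O(\eps)},\qquad \pi(y)\log\frac1{1-\sigma}\le\frac mw\,(c+O(\eps)).
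\end{equation}

If $r\ge m$, take $\sigma=m/(m+r)$, so that $\log(1/\sigma)=\Lambda e^{O(\eps)}$. Since $\log k=r/w\ge m^{2/3}$, we have $\log(k/m^2)=(1+O(1/w))\log k$. Hence
\[
n:=\Big\lfloor\frac{\log(k/m^2)}{\log(1/\sigma)}\Big\rfloor=\frac r{w\Lambda}\,e^{O(\eps)}.
\]
Let $y$ be the $n$th prime. Then $\sigma^{\pi(y)}k\ge m^2$, and $y=n(w+O(\log w))=Ye^{O(\eps)}$. Also $n\log\frac1{1-\sigma}\le nm/r\ll m/(w\Lambda)$. This proves \eqref{goal} with $c=0$.

If $r<m$, take $y=m/\Lambda$. Then $y=Ye^{1+O(\eps)}$ and $\pi(y)=e^{O(\eps)}m/(w\Lambda)$. So \eqref{goal} holds with $c=1$ provided that
\begin{equation}\label{sigma}
\log\frac1{1-\sigma}\le\Lambda+O(\log2\Lambda).
\end{equation}
When $k\ge m^3$, choose $\sigma=k^{-1/(3\pi(y))}$, so that $\sigma^{\pi(y)}k\ge m^2$. Then $\log(1/\sigma)\gg r/m$, whence $1-\sigma\gg r/m\ge e^{-\Lambda}$ and \eqref{sigma} holds. When $k<m^3$, choose $\sigma=1-1/y$. Now $r\le3w^2$, so $\Lambda=\log m+O(\log w)$ and $\Lambda\asymp w$. Since $y\le m$, we again obtain \eqref{sigma}.
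\end{proof}

For the lower bound we need the moments of the singular series. For positive integers $a,b$, with $\h$ uniform on $(\Z/p\Z)^a$, put
\[
\mu_p(a,b)=\Big(1-\frac1p\Big)^{-ab}\,\E\Big(1-\frac{\nu_p(\h)}p\Big)^b,\qquad \mu(a,b)=\prod_p\mu_p(a,b).
\]
The expectation is the probability that a random $a$-tuple and an independent random $b$-tuple of residues have no common entry. Thus $\mu_p(a,b)=\mu_p(b,a)$, as observed by Kowalski \cite[Theorem 1.1]{Ko}. In particular $\mu_p(a,1)=1$, so $\mu_p(a,b)\ge1$ by Jensen's inequality. Kowalski estimated $\mu(a,b)$ for fixed $a$. We need a bound that is uniform in both variables.

\begin{lemma}\label{moment}
Let $2\le a\le b$ be integers, with $b$ sufficiently large, and put $\lambda=\log(1+b/a)$. Then
\[
\frac{\log\mu(a,b)}{(a-1)b}\le\log\Big(e^\gamma\log\frac b\lambda\Big)-\frac1{\log b}+O\Big(\frac{\log(2+\lambda)}{\lambda\log b}\Big).
\]
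\end{lemma}

Granting this for the moment, we finish the proof of the theorem.

\begin{proof}[Proof of the lower bound in Theorem \ref{precise}]
Let $A$ be permutation-invariant and hit every admissible $k$-set. Write $d=\dens(A)$, $t=t(k,m)$, $R=\prod_{p\le k}p$ and
\[
\mathfrak S(\h)=\prod_{p\le k}\Big(1-\frac{\nu_p(\h)}p\Big)\Big(1-\frac1p\Big)^{-m}.
\]
For each $n$ modulo $R$, let $V_n$ be the set of integers $x\in[-N,N]$ with $(x+n,R)=1$. Every $k$-subset of $V_n$ is admissible. Hence, as $N\to\infty$,
\[
|A\cap V_n^m|\ge m!\,T(|V_n|,k,m)=(t+o(1))\big(2N\phi(R)/R\big)^m.
\]
A tuple $\h\in[-N,N]^m$ lies in $V_n^m$ for a proportion $\prod_{p\le k}(1-\nu_p(\h)/p)$ of the classes $n$. Averaging over $n$ therefore gives
\[
\frac1{(2N)^m}\sum_{\h\in A\cap[-N,N]^m}\mathfrak S(\h)\ge t+o(1).
\]
For an integer $s\ge2$, the periodic function $\mathfrak S^s$ has mean $\prod_{p\le k}\mu_p(m,s)\le\mu(m,s)$. H\"older's inequality now yields $t^s\le d^{s-1}\mu(m,s)$. By \eqref{decaen} we have $\log(1/t)\le(m-1)\log k$, and so
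\begin{equation}\label{holder}
\log\frac td\le\frac{\log\mu(m,s)+(m-1)r/w}{s-1}.
\end{equation}
Put $G=\log(e^\gamma\log Y)$, so that $G\ll\log w$. We must show that the right side of \eqref{holder} is at most $(m-1)G+O(m\eps/w)$ for a suitable $s$.

If $r\ge m$, take $s=\lceil r\rceil$ and apply Lemma \ref{moment} with $(a,b)=(m,s)$. Here $\lambda=\Lambda+O(1)$, $b/\lambda=Ye^{O(\eps)}$ and $\log b=w+O(\log w)$. Thus
\[
\log\mu(m,s)\le(m-1)s\Big(G-\frac1w+O\Big(\frac\eps w\Big)\Big).
\]
The right side of \eqref{holder} is therefore at most $\frac s{s-1}(m-1)(G+O(\eps/w))$. This suffices because $s\ge e^w/2$.

If $r<m$, take $s=\lceil r\log(1+m/r)\rceil$, so that $2\le s\le m$ and $s\asymp r\Lambda$. By symmetry we may apply Lemma \ref{moment} with $(a,b)=(s,m)$. Now $\lambda=\Lambda+O(\log2\Lambda)$, $b/\lambda=Ye^{1+O(\eps)}$ and $\log b=w+O(1)$. The term $1/w$ from \eqref{shift} cancels the term $-1/\log b$ up to $O(1/w^2)$, and we get
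\[
\frac{\log\mu(m,s)}{s-1}\le m\Big(G+O\Big(\frac\eps w\Big)\Big).
\]
The other term in \eqref{holder} is $O(m/(w\Lambda))$. Since $m\ge e^w/2$, we have $G\ll m\eps/w$, so we may replace $mG$ by $(m-1)G$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moment}]
Put $z_p=(1-1/p)^{-b}$. The inequality $1-\nu/p\le(1-1/p)^\nu$ and \eqref{collide} give
\begin{equation}\label{local}
\frac{\log\mu_p(a,b)}{a-1}\le\log\Big(1+\frac ap(z_p-1)\Big).
\end{equation}
Set
\[
\eta=\frac{\log(2+\lambda)}\lambda,\qquad x=\log\Big(1+\frac b{a\lambda}\Big),\qquad y=1+\frac bx.
\]
Since $\log2\le\lambda\le\min\{b/a,\log b\}$, we have $(\log\log b)/\log b\ll\eta\ll1$, $x\ge\log2$ and $x=\lambda-\log\lambda+O(1)$. It follows that
\begin{equation}\label{yfacts}
y=\frac b\lambda\,e^{O(\eta)},\qquad \pi(y)=\frac b{\lambda\log b}\,e^{O(\eta)},\qquad \log\frac ya=\lambda(1+O(\eta)).
\end{equation}

If $p>y$, then $b/(p-1)<x$. By convexity of the exponential function,
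\[
z_p-1\le e^{b/(p-1)}-1\le\frac b{(p-1)x}(e^x-1)\le\frac y{p-1}\cdot\frac b{a\lambda}.
\]
So the sum of \eqref{local} over $p>y$ is at most
\[
\frac{by}\lambda\sum_{p>y}\frac1{p(p-1)}\ll\frac b{\lambda\log y}\ll\frac{b\eta}{\log b}.
\]

If $p\le y$, then $\log z_p\ge b/y\ge x-x^2/b\ge x-1$. Hence $z_p\gg b/(a\lambda)\gg p/a$, and the right side of \eqref{local} is at most $\log(az_p/p)+O(1)$. Since $\sum_{p\le y}\log(y/p)\ll\pi(y)$, the sum of \eqref{local} over $p\le y$ is at most
\[
b\sum_{p\le y}\log\Big(1-\frac1p\Big)^{-1}-\pi(y)\log\frac ya+O(\pi(y)).
\]
By \eqref{pnt} and \eqref{yfacts}, this equals
\[
b\log\Big(e^\gamma\log\frac b\lambda\Big)-\frac b{\log b}+O\Big(\frac{b\eta}{\log b}\Big).
\]
Adding the two ranges and dividing by $b$ proves the lemma.
\end{proof}

Theorem \ref{main} follows from Theorem \ref{precise} and \eqref{decaen}, because $\log Y=w\exp(O((\log2w)/w))$ and $w\ge\log m$. For fixed $m$ and $k\to\infty$, we have $\log Y\sim\log\log k$ and $m\eps/w\to0$. This gives the lower bound in Theorem \ref{fixed} and completes the proof of that theorem too.

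\section{The proportion of admissible $m$-tuples}\label{sec:adm}

Let $\rho_{\rm ad}(m)$ be the density of the admissible $m$-tuples. These tuples form an $(m,m)$-plausible set, and every $(m,m)$-plausible set contains all those with distinct entries. So $\rho_{\rm ad}(m)=\delta(m,m)$. For $k=m$ we have $\Lambda=\log m+O(\log\log m)$, and Theorem \ref{precise} shows that, for large $m$,
\begin{equation}\label{rho}
\rho_{\rm ad}(m)=\Big(e^\gamma\log\frac m{e\log m}\Big)^{-m}\exp\Big(O\Big(\frac{m\log\log m}{\log^2m}\Big)\Big).
\end{equation}
The error in the exponent is smaller by a factor $\log m$ than the one in \cite[Section 4]{GKKL}.

Now fix $c>0$ and let $k=\lceil e^{cm}\rceil$, with $m\to\infty$. Then $r\sim cm\log m$ and $\Lambda\sim\log\log m$, so Theorem \ref{precise} gives
\[
\delta(m,k)=\binom{k-1}{m-1}^{-1}\Big(e^\gamma\log\frac{cm\log m}{\log\log m}+o(1)\Big)^{-(m-1)}.
\]
Dividing by \eqref{rho}, we obtain
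\[
\frac{\delta(m,k)}{\rho_{\rm ad}(m)}=\binom{k-1}{m-1}^{-1}\exp\Big(-(2+o(1))\frac{m\log\log m}{\log m}\Big).
\]
For $c>3.82$ and large $m$, at least this proportion of the admissible $m$-tuples are Dickson tuples. No larger proportion can be deduced from $(m,k)$-plausibility alone.

\section{The role of translation invariance}\label{sec:trans}

Let $\delta^*(m,k)$ be the infimum of $\dens(A)$ over all permutation-invariant sets $A$ that hit every admissible $k$-set. For this quantity the formula of Li and Ma holds in full.

\begin{proposition}
For each fixed $m\ge2$, we have $\delta^*(m,k)\sim t(k,m)/(e^\gamma\log\log k)^{m-1}$ as $k\to\infty$.
\end{proposition}

\begin{proof}
The lower bound in Section \ref{sec:proof} did not use translation invariance, so it applies to $\delta^*(m,k)$. For the upper bound, fix $\ell\ge m$ and take a family of $m$-subsets of $\Z/n\Z$ attaining $T(n,\ell,m)$. Let $B$ consist of the tuples whose reduction modulo $n$ either belongs to this family or has a repeated entry. Then $B$ hits every $\ell$-set, and its density tends to $t(\ell,m)$ as $n\to\infty$. Lemma \ref{dilate} gives
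\[
\limsup_{k\to\infty}\ (e^\gamma k\log\log k)^{m-1}\delta^*(m,k)\le\inf_{\ell\ge m}(\ell-1)^{m-1}t(\ell,m).
\]
The infimum is positive by \eqref{decaen}, and it is at most $k^{m-1}t(k,m)$ for every $k\ge m$.
\end{proof}

Conjecture \eqref{conj} is therefore equivalent to $\delta(m,k)\sim\delta^*(m,k)$. By Theorem \ref{fixed}, it would follow from $\tau(k,m)\sim t(k,m)$, that is, from the existence of asymptotically optimal Tur\'an systems that are translation-invariant. We do not know whether such systems exist for $m\ge3$.

\end{document}
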